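\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,textwidth=154mm,hcentering,top=28mm,bottom=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\hypersetup{colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}

\title[The leading constant in the randomized plurality problem]{Color comparisons and history-preserving swaps: The leading constant in the randomized plurality problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Suppose that $n$ balls are colored with at most $k$ colors. A player may ask whether two balls have the same color, and must end by pointing to a ball of a most frequent color. For algorithms that never err, the optimal expected number of questions is known to have order $kn$, but for large $k$ the constant has only been placed between $1/3$ and $1/2$. We prove that it is $1/2$, both for uniformly random colorings and for randomized algorithms on worst-case colorings, whenever $k\to\infty$ and $n/(k\ln k)\to\infty$. We also locate the second-order term. For fixed large $k$ and $n\to\infty$, the cost per ball in both models lies between
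\[
\frac k2-\frac{Ck}{\ln k}\qquad\text{and}\qquad \frac k2-\frac{ck}{(\ln k)^{3/2}}
\]
for absolute constants $C,c>0$. The lower bound rests on exchanging two colors on part of the balls in a way that preserves every answer already given. This exchange pairs positive with negative answers after every history, and shows that a player can save questions only by ending with many separate groups of equally colored balls. A logarithmic potential then proves that such groups are expensive to produce.
\end{abstract}
\maketitle

\section{Introduction}
The plurality problem asks how many comparisons are needed to find a most frequent color among $n$ balls, when a comparison reveals only whether two balls have the same color. One can always sort the balls into color classes and count. With $k$ colors, and with the known classes tried in random order, sorting costs about $k/2$ comparisons per ball. Counting, however, does not require sorting. With two colors, a pair of balls known to differ can be discarded without learning which ball has which color, and this lowers the expected cost by a third~\cite{ARS}. We ask how much of this saving survives when there are many colors.

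Kr\'al', Sgall, and Tich\'y~\cite{KST} proved that randomized algorithms need $\Omega(kn)$ comparisons. Alonso and Reingold~\cite{ARlower} proved the lower bound $kn/3-O(\sqrt n)$ for a uniformly random coloring, while sorting takes about $kn/2$ comparisons~\cite{ARalg}. The ratio $2/3$ between these bounds is exactly the saving available with two colors. To close the gap, one must decide whether a player can obtain that saving for most pairs of colors \emph{at the same time}.

Our main result (Theorem~\ref{thm:main}) is that the player cannot. Both the average-case and the randomized complexity are $(1/2+o(1))kn$. The saving over sorting is at most $O(k/\ln k)$ per ball. We also give an algorithm that saves $\Omega(k/(\ln k)^{3/2})$ per ball on every coloring. The relative saving therefore tends to zero, but only at a polylogarithmic rate.

The method is adapted from Luo's proof~\cite{Luo} of the Diaconis--Fulman--Holmes conjecture on card guessing. There, exchanging two unseen card values preserves the revealed history and matches the completions belonging to two possible outcomes. This compares their probabilities after every history, with no need to compute the conditional law. Here the exchange acts on two colors, inside one connected component of the comparisons made so far. We use it to pair positive with negative answers, to find the conditional law of the two balls about to be compared, and to constrain the histories at which a correct algorithm can stop.

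One difference from card guessing calls for an additional idea. The player now chooses the comparisons, and hence the components on which the exchange acts. We control this choice by a potential built from the colors still available to each group of balls. Sections~\ref{sec:general}--\ref{sec:lists} prove a lower bound for arbitrary comparison algorithms in this way. Section~\ref{sec:lower} applies it to plurality, and Section~\ref{sec:upper} constructs the algorithm.

\subsection{The model, the sequential algorithm, and the main theorem}\label{sec:model}
Let $n\ge1$ and $k\ge2$ be known to the player, and write $[n]=\{1,\ldots,n\}$. A \emph{coloring} is a map $\sigma:[n]\to[k]$, not necessarily onto. Let $n_i$ be the number of balls of color $i$. A comparison of balls $x,y$ is \emph{positive} if $\sigma(x)=\sigma(y)$ and \emph{negative} otherwise.

A deterministic algorithm is a finite decision tree of comparisons. It is \emph{correct} if, for every coloring, it outputs a ball whose color $i$ maximizes $n_i$. A randomized algorithm is a probability distribution on correct deterministic algorithms, so it never errs. Some authors require a tie for first place to be announced. Appendix~\ref{app:ties} shows that our results also hold under that convention.

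Write $Q$ for the number of comparisons made. Let $A(n,k)$ be the minimum of $\E Q$ over correct deterministic algorithms when $\sigma$ is uniform on $[k]^n$. Let $R(n,k)$ be the minimum, over randomized algorithms, of the largest value of $\E Q$ on a fixed coloring. Averaging over colorings gives $A(n,k)\le R(n,k)$, the elementary half of Yao's principle~\cite{Yao}.

The \emph{sequential algorithm} keeps one reference ball for each color seen so far. It compares each new ball with the references until an answer is positive. If none is, the ball becomes a new reference. Suppose the references are tried in a fresh uniformly random order each time. A ball of a previously seen color then costs at most $(k+1)/2$ comparisons in expectation. If $b\le k$ colors occur, their first balls cost $b(b-1)/2\le b(k+1)/2$ in total. Hence
\begin{equation}\label{eq:sequential}
A(n,k)\le R(n,k)\le\frac{(k+1)n}{2}.
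\end{equation}
The main theorem says that this is optimal to first order, and bounds from both sides the amount by which it can be improved.

\begin{theorem}\label{thm:main}
Let $k\ge2$ and $n>k\ln k$, and put $T=\min\{k,\sqrt{n/(k\ln k)}\}$. Then
\begin{equation}\label{eq:main-uniform}
\frac{kn}{2}\Bigl(1-\frac{11}{\ln T}\Bigr)\le A(n,k)\le R(n,k)\le\frac{(k+1)n}{2}.
\end{equation}
In particular, both complexities are $(1/2+o(1))kn$ whenever $k\to\infty$ and $n/(k\ln k)\to\infty$. For each fixed $k\ge2$ and $n\to\infty$,
\begin{equation}\label{eq:main-lower}
A(n,k)\ge\frac{(k+1)n}{2}\Bigl(1+\frac{e(k+3)}{4k\ln k}\Bigr)^{-1}-O_k(\sqrt n).
\end{equation}
Moreover, there are absolute constants $c>0$ and $k_0$ such that, for each fixed $k\ge k_0$ and $n\to\infty$,
\begin{equation}\label{eq:main-upper}
R(n,k)\le\Bigl(\frac k2-\frac{ck}{(\ln k)^{3/2}}\Bigr)n+o(n).
\end{equation}
\end{theorem}

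The coefficient of $n$ in~\eqref{eq:main-lower} is $k/2-(e/8+o(1))k/\ln k$ as $k\to\infty$. It exceeds $k/3$ exactly when $\ln k>e/2$, that is, for all $k\ge4$. The theorem does not give the exact coefficient for any individual $k$, and it leaves the exponent of the logarithm between $1$ and $3/2$.

\subsection{Previous results and the proof outline}
For two colors, Saks and Werman~\cite{SW} determined the worst-case complexity. Alonso, Reingold, and Schott~\cite{ARS} showed that the average-case complexity is $2n/3-\Theta(\sqrt n)$. Aigner, De Marco, and Montangero~\cite{ADM} studied deterministic algorithms for three and more colors. Dvo\v r\'ak, Jel\'\i nek, Kr\'al', Kyn\v cl, and Saks~\cite{DJKKS} proved that the randomized complexity with three colors is $3n/2+o(n)$. Thus $kn/2$ is the right answer for $k=3$, whereas~\eqref{eq:main-upper} shows that it is too large for all large $k$.

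For general $k$, the closest results are those of Kr\'al', Sgall, and Tich\'y~\cite{KST} and of Alonso and Reingold. Besides the bound $kn/3-O(\sqrt n)$, the paper~\cite{ARlower} gives better constants for $3\le k\le8$. The paper~\cite{ARalg} computes the average cost $\frac{k^2+k-2}{2k}n-O(k^2)$ of sorting and gives faster algorithms for three and four colors. For deterministic algorithms in the worst case, Alonso and Reingold~\cite{ARdet} proved that $(k-1)(n-k)/2$ comparisons are necessary and that $(0.775k+O(1))n+O(k^2)$ suffice. An adversary argument for deterministic algorithms gives no bound on $A$ or $R$. Indeed, \eqref{eq:main-upper} shows that randomized algorithms beat this lower bound. Nonadaptive algorithms are treated in~\cite{CGMY}, and the randomized majority problem with arbitrarily many colors in~\cite{GSU}.

Several of our tools have earlier sources. The exchange of two colors on a component is the classical Kempe change of graph coloring. The fact that a comparison joining two such components has a fair answer is basic to the two-color problem~\cite{ARS}. Lutz, de Panafieu, Scott, and Stein~\cite{LPSS} summed this fact over pairs of classes to study the recovery of a uniformly random partition, and Proposition~\ref{prop:fair} follows their count. Discarding sets of balls with distinct colors goes back to Misra and Gries~\cite{MG}, and estimating frequencies from a preliminary sample is used in~\cite{GSU}. The new ingredients are the potential of Section~\ref{sec:lists}, which ties all pairs of colors together, and the construction in Section~\ref{sec:upper} of sets that can be discarded at a net gain.

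Section~\ref{sec:general} states the general theorem, which bounds the cost of any algorithm in terms of its unbalanced two-color components. Section~\ref{sec:swap} proves the swap lemma and counts negative answers. Section~\ref{sec:lists} bounds the number of groups that can remain at the end, and deduces the general theorem. Sections~\ref{sec:lower} and~\ref{sec:upper} prove the two halves of Theorem~\ref{thm:main}. Section~\ref{sec:conclusion} lists the remaining questions. The appendices treat the recovery of the whole partition, the convention for ties, and the sharpness of the potential estimate.

\section{A general theorem for balanced components}\label{sec:general}
The lower bound uses only one property of a plurality algorithm: when it stops, almost all of its two-color components contain equally many balls of both colors. We define these components and state a bound that holds for every comparison algorithm, whatever it is meant to compute. In Sections~\ref{sec:general}--\ref{sec:lower}, the algorithm is deterministic and $\sigma$ is uniform on $[k]^n$.

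A \emph{history} $h$ is the list of comparisons and answers leading to a node of the decision tree. Its \emph{clusters} are the connected components of the graph on $[n]$ formed by the positive comparisons. Two clusters are \emph{adjacent} if a negative comparison joins them, and this defines the \emph{cluster graph}. A \emph{completion} of $h$ is a coloring that is constant on clusters and gives adjacent clusters different colors. The algorithm reaches $h$ exactly when $\sigma$ is a completion of $h$. Conditional on $h$, the coloring is therefore uniform on the completions.

A comparison inside one cluster, or between adjacent clusters, has a known answer and does not change the cluster graph. Skipping it can only lower the cost, so we assume that no such comparison is made.

Fix a completion $\sigma$ and two distinct colors $i,j$. The \emph{$\{i,j\}$-components} are the connected components of the subgraph induced by the clusters of colors $i$ and $j$. We regard each component $K$ as a set of balls and define its \emph{imbalance} by
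\[
d(K)=\bigl|\#\{x\in K:\sigma(x)=i\}-\#\{x\in K:\sigma(x)=j\}\bigr|.
\]
The component is \emph{balanced} if $d(K)=0$. For example, two single balls that have been compared only with each other, with a negative answer, form a balanced component for their pair of colors. A component consisting of one cluster is never balanced.

At the final history, let $V$ be the number of clusters. Let $C$ be the number of components and $U$ the number of unbalanced components, both summed over the $\binom k2$ pairs of colors.

\begin{theorem}\label{thm:general}
For every deterministic comparison algorithm and every real $T$ with $1<T\le k$,
\begin{equation}\label{eq:general}
\Bigl(1+\frac{e(k+3)}{4k\ln T}\Bigr)\E Q\ \ge\ \frac{(k+1)n}{2}-\Bigl(\frac12+\frac{(k+3)T}{4k\ln T}\Bigr)\E U.
\end{equation}
\end{theorem}

\section{Swap comparisons with a fixed history}\label{sec:swap}
After a long history, the set of completions is the set of proper colorings of an arbitrary graph, and we have no formula for its size. We avoid counting it by matching completions with one another. The matching changes the coloring on one component only, which is why it respects all earlier answers.

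\begin{lemma}\label{lem:swap}
Let $\sigma$ be a completion of $h$, and let $K$ be one of its $\{i,j\}$-components. Obtain $\tau_K\sigma$ by exchanging the colors $i$ and $j$ on $K$ and leaving all other balls unchanged. Then $\tau_K\sigma$ is a completion of $h$ with the same $\{i,j\}$-components and the same imbalances. The swaps on these components are commuting involutions.
\end{lemma}
\begin{proof}
The set $K$ is a union of clusters, so $\tau_K\sigma$ is constant on clusters. Consider two adjacent clusters. If both lie in $K$, their colors are exchanged and still differ. If neither does, their colors are unchanged. If exactly one lies in $K$, the other has a color outside $\{i,j\}$, because $K$ is a whole component. Their colors again differ. Hence $\tau_K\sigma$ is a completion.

The set of clusters colored $i$ or $j$ has not changed, so neither have the components. On $K$, the difference between the two color counts only changes sign. Distinct components are disjoint, which gives the last assertion.
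\end{proof}

Call a comparison \emph{$\{i,j\}$-joining} if its two balls have colors in $\{i,j\}$ and lie in different $\{i,j\}$-components just before it is made. The swap reverses the answer to such a comparison. This yields the first part of the next proposition. The second part comes from applying the swaps at the final history.

\begin{proposition}\label{prop:fair}
Let $N$ be the number of negative comparisons. Then
\begin{equation}\label{eq:negative}
\E N\ge\frac{(k-1)n-\E C}{2}.
\end{equation}
Moreover, for each pair of colors, the final $\{i,j\}$-components satisfy
\begin{equation}\label{eq:second-moment}
\E\sum_K d(K)^2=\frac{2n}{k}.
\end{equation}
\end{proposition}
\begin{proof}
Fix a pair $\{i,j\}$ and a history $h$ at which the algorithm next compares $x$ with $y$. Consider the completions for which this comparison is $\{i,j\}$-joining. By Lemma~\ref{lem:swap}, swapping on the component of $x$ is an involution of this set. It replaces the color of $x$ by the other color of the pair and leaves the color of $y$ unchanged, so it reverses the answer. Exactly half of these completions therefore give a negative answer. Summing over $h$, the expected number of negative $\{i,j\}$-joining comparisons is half the expected number of all $\{i,j\}$-joining comparisons.

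For a fixed coloring, there are $n_i+n_j$ components at the empty history. A joining comparison lowers this number by one, whatever its answer, and any other comparison leaves it unchanged. If $C_{ij}$ components remain at the end, there were thus $n_i+n_j-C_{ij}$ joining comparisons. A negative comparison can be joining only for the pair formed by the colors of its two balls. Summing over pairs and using $\sum_{i<j}(n_i+n_j)=(k-1)n$ proves~\eqref{eq:negative}.

For~\eqref{eq:second-moment}, fix a final history and divide its completions into orbits under the swaps on $\{i,j\}$-components. Within an orbit, the components and imbalances are fixed, and $n_i-n_j=\sum_K\pm d(K)$ with independent uniform signs. The average of $(n_i-n_j)^2$ over the orbit is therefore $\sum_Kd(K)^2$. Finally, $n_i-n_j$ is a sum of $n$ independent variables of mean zero and variance $2/k$.
\end{proof}

By~\eqref{eq:negative}, an algorithm can make substantially fewer than $kn/2$ negative comparisons only by ending with order $kn$ components. When few of these are unbalanced, it must end with order $n$ clusters, most of which have neighbors of almost every color. The next section shows that this is too costly.

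\section{Color lists and the number of clusters}\label{sec:lists}
Given a history and a completion, define the \emph{list} $L(u)$ of a cluster $u$ to be the set of colors that appear on none of its neighbors. It always contains the color of $u$. Another color $j$ belongs to $L(u)$ exactly when $u$ alone forms a component for the pair consisting of its own color and $j$. Recoloring $u$ within its list is thus the simplest instance of Lemma~\ref{lem:swap}.

We measure how far the lists have shrunk by the potential
\[
\Phi=\sum_{u}\ln\frac{k}{|L(u)|},
\]
where the sum runs over the current clusters. The player cannot observe $\Phi$, because it depends on the coloring. It vanishes at the empty history. A single comparison can increase it by about $\ln k$, but its expected increase is small after every history.

\begin{lemma}\label{lem:drift}
Conditional on any nonfinal history, the next comparison increases $\Phi$ by at most $e/k$ in expectation.
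\end{lemma}
\begin{proof}
Let the comparison involve the clusters $a$ and $b$, which are distinct and nonadjacent. Condition further on the colors of all other clusters. This fixes $L(a)$ and $L(b)$. Each of $a,b$ can be recolored within its list without affecting the history or the list of the other, so the pair of their colors is uniform on $L(a)\times L(b)$. Put
\[
\alpha=|L(a)|,\qquad \beta=|L(b)|,\qquad \gamma=|L(a)\cap L(b)|,\qquad p=\frac{\gamma}{\alpha\beta}.
\]
For any given coloring, the comparison does not change the set of colors adjacent to a third cluster. Only the terms of $\Phi$ belonging to $a$ and $b$ can therefore change. If $\gamma=0$, the answer is negative and neither list changes. Assume from now on that $\gamma\ge1$.

\emph{Positive answer.} This has probability $p$. The two clusters merge into one, whose list is $L(a)\cap L(b)$. The potential changes by
\[
\ln\frac k\gamma-\ln\frac k\alpha-\ln\frac k\beta=\ln\frac1{kp}.
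\]

\emph{Negative answer.} The list of $a$ loses one color exactly when the color of $b$ lies in $L(a)$ and differs from the color of $a$. This happens for $\gamma(\alpha-1)$ of the $\alpha\beta$ pairs of colors. If $\alpha\ge2$, its contribution to the expected change is
\[
p(\alpha-1)\ln\frac{\alpha}{\alpha-1}\le p,
\]
and if $\alpha=1$ there is no contribution. The same bound holds for $b$.

Adding the contributions and using $\ln x\le x/e$, the expected change is at most
\[
p\ln\frac1{kp}+2p=p\ln\frac{e^2}{kp}\le\frac ek.
\]
Averaging over the colors of the other clusters completes the proof.
\end{proof}

At the end of the algorithm, every cluster either contributes substantially to $\Phi$ or has a long list. A long list produces many unbalanced components. This gives the required bound on the number of clusters.

\begin{proposition}\label{prop:clusters}
For every $1<T\le k$,
\begin{equation}\label{eq:clusters}
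\E V\le\frac{e\,\E Q+T\,\E U}{k\ln T}.
\end{equation}
\end{proposition}
\begin{proof}
Multiply the bound of Lemma~\ref{lem:drift} by the probability of the history and sum over all nonfinal histories. These probabilities add up to $\E Q$, so the final potential satisfies
\begin{equation}\label{eq:potential}
\E\Phi\le\frac ek\,\E Q.
\end{equation}
For $\alpha\ge1$, the inequality $\ln x\le x-1$ at $x=\alpha T/k$, together with $T\le k$, gives
\[
\ln\frac k\alpha\ge\ln T+1-\frac{\alpha T}{k}\ge\ln T-\frac Tk(\alpha-1).
\]
Each cluster $u$ forms a component by itself for $|L(u)|-1$ pairs of colors, and these components are unbalanced. Hence $\sum_u(|L(u)|-1)\le U$. Summing the preceding inequality over the final clusters yields $\Phi\ge V\ln T-TU/k$. Now take expectations and apply~\eqref{eq:potential}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Each positive comparison lowers the number of clusters by one, so $Q=N+n-V$. By~\eqref{eq:negative},
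\begin{equation}\label{eq:cost}
\E Q\ge\frac{(k+1)n}{2}-\E V-\frac{\E C}{2}.
\end{equation}
Every cluster lies in exactly $k-1$ components, one for each color other than its own. Every balanced component contains at least two clusters. Therefore $C\le U+(k-1)V/2$, and
\[
\E Q\ge\frac{(k+1)n}{2}-\frac{k+3}{4}\,\E V-\frac{\E U}{2}.
\]
Substituting~\eqref{eq:clusters} and moving the term containing $\E Q$ to the left gives~\eqref{eq:general}.
\end{proof}

\section{Proof of the lower bounds for plurality}\label{sec:lower}
To apply Theorem~\ref{thm:general}, we must show that a correct plurality algorithm leaves few unbalanced components. Its output has to be right for every completion of the final history, including those obtained by swaps. If many components were unbalanced, we could turn them all in favor of one color and make that color the winner.

Write $W=\max_i n_i$. For a pair of colors, let $S_{ij}=\sum_Kd(K)$, summed over the final $\{i,j\}$-components.

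\begin{lemma}\label{lem:certificate}
For a correct algorithm, every coloring, and every pair of colors,
\begin{equation}\label{eq:certificate}
S_{ij}\le(2W-n_i-n_j)+2\Bigl(\sum_Kd(K)^2\Bigr)^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
Let $z$ be the output ball. Both terms on the right are nonnegative, so it suffices to bound $S_{ij}$ by one of them.

\emph{Case 1: $\sigma(z)\notin\{i,j\}$.} Swap every component in which color $j$ outnumbers color $i$. By Lemma~\ref{lem:swap}, the result is a completion of the same final history. It has $(n_i+n_j+S_{ij})/2$ balls of color $i$, while the color of $z$ still has $W$ balls. Since $z$ is a correct output for this completion, $S_{ij}\le2W-n_i-n_j$.

\emph{Case 2: $\sigma(z)\in\{i,j\}$.} Say $\sigma(z)=i$, and let $K_0$ be the component containing $z$. Swap every other component in which color $i$ outnumbers color $j$. In the resulting completion, the count of color $i$ minus the count of color $j$ is at most $d(K_0)-(S_{ij}-d(K_0))$. This difference is nonnegative, because $z$ still has color $i$ and is still a correct output. Hence $S_{ij}\le2d(K_0)$, which is at most the second term in~\eqref{eq:certificate}.
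\end{proof}

\begin{lemma}\label{lem:unbalanced}
Let $n\ge k\ln k$ and $\theta=\sqrt{(k\ln k)/n}$. Every correct algorithm satisfies $\E U\le4\theta kn$.
\end{lemma}
\begin{proof}
Put $\mu=n/k$, so that $\ln k=\mu\theta^2$ and $0<\theta\le1$. Each $n_i$ is binomial with mean $\mu$, and therefore
\[
\E e^{\theta(n_i-\mu)}\le\exp\bigl(\mu(e^\theta-1-\theta)\bigr)\le e^{\mu\theta^2}.
\]
Jensen's inequality gives $e^{\theta(\E W-\mu)}\le ke^{\mu\theta^2}$, so $\E W-\mu\le2\mu\theta$. Taking expectations in~\eqref{eq:certificate}, and using~\eqref{eq:second-moment} and Jensen's inequality once more, we obtain
\[
\E S_{ij}\le4\mu\theta+2\sqrt{2\mu}=4\mu\theta+\frac{2\sqrt2}{\sqrt{\ln k}}\,\mu\theta\le8\mu\theta.
\]
Imbalances are integers, so at most $S_{ij}$ of the $\{i,j\}$-components are unbalanced. Summing over fewer than $k^2/2$ pairs proves the lemma.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:main-uniform} and~\eqref{eq:main-lower}]
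The upper bound in~\eqref{eq:main-uniform} is~\eqref{eq:sequential}. For fixed $k$, Lemma~\ref{lem:unbalanced} gives $\E U=O_k(\sqrt n)$, and Theorem~\ref{thm:general} with $T=k$ gives~\eqref{eq:main-lower}.

For the lower bound in~\eqref{eq:main-uniform}, take $T=\min\{k,1/\theta\}>1$ and write $x=1/\ln T$. We have $\theta T\le1$, $\theta\le x$, and $(k+3)/(4k)\le5/8$. The factor on the left of~\eqref{eq:general} is thus at most $1+2x$, and the right side is at least
\[
\frac{kn}2-4\theta kn\Bigl(\frac12+\frac58Tx\Bigr)\ge\frac{kn}{2}(1-9x).
\]
Since $1-9x\ge(1-11x)(1+2x)$, it follows that $\E Q\ge\frac{kn}{2}(1-11x)$.
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}
The lower bound shows where a saving can come from: the algorithm must leave many balanced components. We create them by assembling, for a set of $t$ colors, one pile of exactly $w$ balls of each color. These piles add the same amount to all $t$ counts, so their colors need not be identified. We first analyze this construction for independent, nearly uniform colors. We then reduce an arbitrary coloring to that case.

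Let $t\ge3$, and set
\[
w=\lceil40\ln t\rceil,\qquad B=2wt.
\]
Suppose that we hold reference balls for a set $S$ of $t$ colors. A \emph{batch} of $B$ balls is processed in two steps.

\emph{Step 1.} Keep a \emph{main} row and an \emph{overflow} row of piles, both initially empty. While the main row has fewer than $t$ piles, all its piles are \emph{active}. Once it has $t$ piles, the active piles are the main piles with fewer than $w$ balls and all overflow piles. Compare each ball in turn with one ball from each active pile, stopping at the first positive answer and adding the ball to that pile. If no answer is positive, the ball starts a new pile. This pile goes in the main row if that row has fewer than $t$ piles, and in the overflow row otherwise. Within each row, the piles have distinct colors.

\emph{Step 2.} Call the batch \emph{regular} if both rows have $t$ piles and every main pile has exactly $w$ balls. In that case, set the main row aside as a \emph{block}. Compare each overflow pile with those references of $S$ not yet matched in this step, in a fresh uniformly random order, until an answer is positive. If the batch is not regular, compare each pile of both rows with the references of $S$ until an answer is positive. In either case, a pile that finds no match is identified by the sequential algorithm, which may create a new reference.

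\begin{lemma}\label{lem:batch}
Suppose that the colors in a batch are independent with a common distribution $(q_i)_{i\in S}$, where $|tq_i-1|\le\varepsilon=w^{-3/2}/100$ for all $i\in S$. If $t$ exceeds an absolute constant, the expected number of comparisons in the two steps is at most
\[
B\Bigl(\frac{t+1}{2}-\frac{t}{50\,w^{3/2}}\Bigr).
\]
\end{lemma}
\begin{proof}
Put $s=\lceil4t\ln t\rceil\le B$. Let $G$ be the event that every color of $S$ occurs between $1$ and $w-1$ times among the first $s$ balls, and more than $w$ times in the whole batch. A given color $i$ is missing from the first $s$ balls with probability at most $e^{-sq_i}\le t^{-3}$. Since $sq_i\le5\ln t$, it occurs there at least $w$ times with probability at most $(esq_i/w)^w\le e^{-w}$. Its count $X$ in the batch satisfies
\[
\Prob(X\le w)\le e^w\,\E e^{-X}\le\exp\bigl(w-(1-e^{-1})Bq_i\bigr)\le e^{-w/4}.
\]
A union bound gives $\Prob(G^c)\le3t^{-2}$. On $G$, the main row has $t$ piles before any of them has $w$ balls. Each main pile then receives the first $w$ balls of its color, and the later ones form an overflow pile. In particular, the batch is regular.

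The active piles always have distinct colors, since an overflow pile is created only after the main pile of its color has become permanently inactive. Suppose that $r$ piles are active. Summed over the $t$ possible colors of the next ball, the number of negative answers it receives is
\[
\binom r2+r(t-r)=\binom t2-\binom{t-r}2.
\]
The last term counts the pairs of colors neither of which has an active pile. Let $M$ be the sum of this term over the $B$ balls. As $q_i\le(1+\varepsilon)/t$, the expected number of negative answers in Step~1 is at most
\begin{equation}\label{eq:step-one}
\frac{1+\varepsilon}{t}\Bigl(B\binom t2-\E M\Bigr).
\end{equation}

To estimate $M$, extend the batch to an infinite independent sequence, and fix a pair $\{i,j\}$. For $\ell\in\{0,w\}$, let $D_\ell$ be the number of integers $m\ge0$ such that each of $i,j$ occurs exactly $\ell$ times among the first $m$ balls. On $G$, every such $m$ is less than $B$, and neither color has an active pile when ball $m+1$ arrives. The pair therefore contributes at least $(D_0+D_w)\mathbf1_G$ to $M$.

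Write $\rho=q_i+q_j$, so that $1/t\le\rho\le2(1+\varepsilon)/t$. The variable $D_0$ is geometric with mean $1/\rho$. The variable $D_w$ is zero unless the first $2w$ balls with colors in $\{i,j\}$ are evenly divided, and in that case it is also geometric with mean $1/\rho$. Because $|q_i-q_j|\le\varepsilon\rho$, an even division has probability
\[
\binom{2w}{w}\Bigl(\frac{q_iq_j}{\rho^2}\Bigr)^w\ge\binom{2w}{w}4^{-w}(1-\varepsilon^2)^w\ge\frac1{4\sqrt w}.
\]
Here we used $\binom{2w}w4^{-w}\ge1/(2\sqrt w)$. Both variables have second moment $O(t^2)$, so the Cauchy--Schwarz inequality gives $\E[(D_0+D_w)\mathbf1_{G^c}]=O(1)$. Consequently,
\begin{equation}\label{eq:absent}
\frac{1+\varepsilon}{t}\,\E M\ge\frac12\binom t2\Bigl(1+\frac1{4\sqrt w}\Bigr)-O(t).
\end{equation}

Step~1 has at most $B$ positive answers. For a regular batch, Step~2 has $t$ positive answers and, in expectation, $\sum_{r=1}^t(r-1)/2=\frac12\binom t2$ negative ones. For any other batch it makes at most $2t^2$ comparisons, which contributes $O(1)$ to the expectation. Combining these counts with~\eqref{eq:step-one} and~\eqref{eq:absent}, the terms $\frac12\binom t2$ cancel. The total expected cost is at most
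\[
B+(1+\varepsilon)B\,\frac{t-1}{2}-\frac{1}{8\sqrt w}\binom t2+O(t)
\le B\Bigl(\frac{t+1}{2}+\frac{t}{200\,w^{3/2}}-\frac{t-1}{32\,w^{3/2}}+O(1)\Bigr).
\]
Since $1/32-1/200>1/50$ and $t/w^{3/2}\to\infty$, the lemma follows.
\end{proof}

An arbitrary coloring is either far from uniform or close to it. In the first case, trying the frequent colors first already saves enough. In the second, half of the colors meet the hypothesis of the lemma. A sample may miss very rare colors, so the algorithm must check its answer before giving it.

\begin{proof}[Proof of~\eqref{eq:main-upper}]
Fix a large $k$, put $t=\lceil k/2\rceil$, define $w$ and $B$ as above, and set $\eta=w^{-3/2}/1000$. Fix a coloring and write $p_i=n_i/n$. All asymptotic estimates below are for $n\to\infty$, uniformly in the coloring. Every branch of the algorithm will make $O_k(n)$ comparisons, so events of probability $o(1)$ contribute $o(n)$ to the expected cost.

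Draw $\lceil n^{2/3}\rceil$ balls independently and uniformly, and sort them by the sequential algorithm at cost $o(n)$. This gives a reference for each sampled color, and empirical frequencies $\hat p_i$, which are zero for the missed colors. The sampled balls are processed again below, with a comparison of a ball with itself counted as positive. With probability $1-o(1)$, we have $|\hat p_i-p_i|\le n^{-1/4}$ for all $i$, and each missed color has at most $n^{2/5}$ balls. The first statement follows from Chebyshev's inequality. For the second, a larger color class is missed with probability at most $\exp(-n^{1/15})$. In estimating costs, we condition on a sample with these two properties. Put $\delta=\sum_i|\hat p_i-1/k|$.

\emph{Case 1: $\delta>\eta$.} Run the sequential algorithm, trying the references in decreasing order of $\hat p_i$. If color $i$ has rank $r_i$ in this order, the cost per ball is $\sum_ir_i\hat p_i+o(1)$. Now
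\[
\sum_ir_i\hat p_i=1+\sum_{i<j}\min\{\hat p_i,\hat p_j\}
=\frac{k+1}2-\frac14\sum_{i,j}|\hat p_i-\hat p_j|
\le\frac{k+1}{2}-\frac{k\eta}{4},
\]
because $\sum_j|\hat p_i-\hat p_j|\ge|k\hat p_i-1|$ for each $i$.

\emph{Case 2: $\delta\le\eta$.} Fewer than $k/2$ colors have $|k\hat p_i-1|>2\eta$. Choose a set $S$ of $t$ colors with $|k\hat p_i-1|\le2\eta$, all of which occur in the sample. Call the other sampled colors \emph{screened}. Compare every ball with the references of the screened colors in a fixed order, stopping at the first positive answer. The balls that find no match form the \emph{pool}. Order the pool uniformly at random and process it in batches of $B$. Identify the fewer than $B$ remaining balls by the sequential algorithm.

Suppose that $b$ blocks have been set aside, and let $m_i$ be the number of balls of color $i$ outside the blocks. These numbers are known, with $m_i=0$ for colors that have no reference. Put $u_i=m_i$ for a screened color and $u_i=m_i+wb$ for every other color. The piles of a block have distinct, unscreened colors, so $n_i\le u_i$ for all $i$. Choose a color $i$ maximizing $u_i$. If it is screened, output its reference. If it lies in $S$, compare its reference with every pile of every block, and output the reference if each block contains a match. In both situations $n_i=u_i$, so the output is correct. In every other situation, discard the work done and run the sequential algorithm. The algorithm thus never errs, whatever the sample.

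We next show that this restart has probability $o(1)$. For large $n$, every $i\in S$ has $|kp_i-1|\le3\eta$. Hence $p_S=\sum_{i\in S}p_i\ge0.49$, and the numbers $q_i=p_i/p_S$ satisfy
\[
|tq_i-1|\le7\eta\le w^{-3/2}/100.
\]
The pool consists of the $p_Sn$ balls with colors in $S$ and at most $kn^{2/5}$ balls of missed colors. The probability that two of the latter fall in the same batch is $O_k(n^{-1/5})$. If this does not happen, then, since $w\ge2$, every block has exactly the colors of $S$. Thus $u_i=n_i$ for all sampled colors. For a missed color,
\[
u_i\le wb+o(n)\le\frac{p_Sn}{2t}+o(n),
\]
which is less than $n_j=q_jp_Sn$ for $j\in S$. The maximizing color is therefore a sampled one, and there is no restart.

It remains to add up the costs. The color sequence of each batch is within total variation distance $o(1)$ of $B$ independent draws from $(q_i)_{i\in S}$. Its cost is $O_k(1)$, so Lemma~\ref{lem:batch} applies up to an error $o(1)$ per batch. The final check costs at most $tb\le n$ comparisons. Give the colors outside $S$ the ranks $r_i=1,\ldots,k-t$, starting with the screened colors in the order used. For $i\in S$, put $r_i=k-t+(t+1)/2$. The expected cost per ball is then at most
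\[
\sum_ir_ip_i-\frac{p_S\,t}{50\,w^{3/2}}+1+o(1).
\]
The numbers $r_i$ have average $(k+1)/2$ and differ from it by at most $k/2$. Hence
\[
\sum_ir_ip_i=\frac{k+1}{2}+\sum_i\Bigl(r_i-\frac{k+1}2\Bigr)\Bigl(p_i-\frac1k\Bigr)\le\frac{k+1}{2}+\frac{k\eta}{2}+o(1).
\]
Using $p_S\ge0.49$ and $t\ge k/2$, the expected cost per ball in Case~2 is at most $(k+3)/2-k/(250\,w^{3/2})+o(1)$.

In both cases the expected cost per ball is at most $(k+3)/2-k/(4000\,w^{3/2})+o(1)$. As $w=O(\ln k)$, this proves~\eqref{eq:main-upper} for large $k$ and completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusions and further questions}\label{sec:conclusion}
With many colors, finding a plurality without error costs asymptotically as much as sorting all the balls. Swaps identify the only possible source of a leading-order saving, namely balanced two-color components, and the list potential limits their number. The batch construction shows that such components can still be produced in useful quantity. We close with three questions that our results leave open.

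\subsection{The exponent in the second-order term}
The two sides of Theorem~\ref{thm:main} differ by a factor $\sqrt{\ln k}$ in the saving. Our algorithm uses piles of order $\ln k$ balls, and a given pair of colors gains from a batch with probability of order $(\ln k)^{-1/2}$. The lower bound accounts for the first of these effects. It does not see the second, because it uses only that a balanced component has at least two clusters.

\begin{problem}
Determine the order, as $k\to\infty$, of
\[
\frac k2-\limsup_{n\to\infty}\frac{A(n,k)}{n},
\]
and of the corresponding quantity for $R$. Is it $k/(\ln k)^{3/2}$?
\end{problem}

Appendix~\ref{app:sharp} shows that Proposition~\ref{prop:clusters} has the right order. A stronger lower bound along our lines would have to use the sizes of the clusters as well as their number.

\subsection{Deterministic algorithms in the worst case}
Let $D(n,k)$ be the worst-case complexity of deterministic algorithms. The lower bound of~\cite{ARdet} and~\eqref{eq:main-upper} show that, for each large fixed $k$ and $n\to\infty$, the difference $D(n,k)-R(n,k)$ is $\Omega(kn/(\ln k)^{3/2})$. It is not clear whether randomness also changes the leading constant.

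\begin{problem}
Does $\limsup_{n\to\infty}D(n,k)/(kn)$ tend to $1/2$ as $k\to\infty$?
\end{problem}

The upper bound in~\cite{ARdet} gives $0.775$. Our pairing of positive and negative answers relies on a random coloring, and has no direct counterpart against an adaptive adversary.

\subsection{Recovering the whole partition}
When all color classes must be found, the last comparison of the sequential algorithm can be omitted once $k$ references are known. This gives the cost $(k+1)/2-1/k$ per ball, which is optimal for three colors~\cite{DJKKS}. Appendix~\ref{app:partition} shows that it is optimal up to $O(1/\ln k)$ in general.

\begin{problem}
For each fixed $k\ge4$, is the randomized complexity of recovering the partition equal to $\bigl((k+1)/2-1/k\bigr)n+o(n)$?
\end{problem}

\appendix
\section*{Appendix}
The three appendices concern the scope of the argument. Appendix~\ref{app:partition} applies the same estimates to the recovery of all color classes, where they give a much smaller error term. Appendix~\ref{app:ties} verifies that the treatment of ties does not affect Theorem~\ref{thm:main}. Appendix~\ref{app:sharp} gives an example showing how little room there is in the potential estimate.

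\section{The partition problem}\label{app:partition}
Suppose that the algorithm must output the partition of $[n]$ into nonempty color classes. It may still use the fact that there are at most $k$ colors. Balanced components now give no saving, because swapping one of several components changes the partition.

\begin{proposition}
For all $n\ge1$ and $k\ge2$, the average-case and randomized complexities of recovering the partition both lie between
\[
\frac{(k+1)n}{2}\Bigl(1+\frac{e}{k\ln k}\Bigr)^{-1}-k^2
\qquad\text{and}\qquad
\frac{(k+1)n}{2}.
\]
\end{proposition}
\begin{proof}
The sequential algorithm gives the upper bound. For the lower bound, suppose that some pair $\{i,j\}$ has two components at a final history, and choose a ball in each. Swapping one component reverses whether these balls have the same color. By Lemma~\ref{lem:swap}, the history then has completions with different partitions, which is impossible for a correct algorithm. Hence $U\le C\le\binom k2$. Combining~\eqref{eq:cost} with~\eqref{eq:clusters} for $T=k$ gives
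\[
\Bigl(1+\frac{e}{k\ln k}\Bigr)\E Q\ge\frac{(k+1)n}{2}-\binom k2\Bigl(\frac12+\frac1{\ln k}\Bigr)\ge\frac{(k+1)n}{2}-k^2.\qedhere
\]
\end{proof}

For fixed $k$ and large $n$, the cost per ball is thus $(k+1)/2-O(1/\ln k)$. Together with~\eqref{eq:main-upper}, this shows that plurality is easier than partition by an amount per ball that grows without bound with $k$.

\section{When ties must be announced}\label{app:ties}
Suppose that the algorithm must output a ball of the strictly most frequent color if there is one, and must announce a tie otherwise. We check that all of Theorem~\ref{thm:main} remains true.

In the lower bounds, correctness was used only in Lemma~\ref{lem:certificate}. At a final history that outputs a ball, its proof is unchanged. At one that announces a tie, perform the swaps from Case~1 of that proof. If $S_{ij}>0$, color $i$ now has $(n_i+n_j+S_{ij})/2$ balls and outnumbers color $j$. It cannot be the strict winner, so some color outside $\{i,j\}$ has at least as many balls. Such a color has at most $W$ balls, and therefore $S_{ij}\le2W-n_i-n_j$. Thus~\eqref{eq:certificate} holds in every case.

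For the upper bounds, the sequential algorithm knows all the counts. Consider Case~2 of the algorithm in Section~\ref{sec:upper}. If only one color maximizes $u_i$, a successful check shows that it is the strict winner. If several do, check two of them, announce a tie if both checks succeed, and restart otherwise. The checks cost at most $2tb\le n$ comparisons, and the probability of a restart is still $o(1)$.

\section{Why the logarithm appears}\label{app:sharp}
One might hope that a cluster with neighbors of all other colors is much rarer than Proposition~\ref{prop:clusters} allows. The coupon collector problem shows that it is not.

Let $k$ be large and $m=\lceil k(\ln k+\ln\ln k)\rceil$. Suppose that $m$ divides $n$. Split the balls into groups of $m$, and run the sequential algorithm separately in each group. As in~\eqref{eq:sequential}, we have $\E Q\le(k+1)n/2$. A group misses some color with probability at most $ke^{-m/k}\le1/\ln k$. Otherwise it ends as $k$ pairwise adjacent clusters, each with a list of size one. The expected number of such clusters is therefore at least $(1-o(1))n/\ln k$, and
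\[
\E\Phi\ge(1-o(1))n\ge\frac{2-o(1)}{k}\,\E Q\qquad(k\to\infty).
\]
Hence the constant $e$ in~\eqref{eq:potential} cannot be replaced by any number smaller than $2$. These groups do not solve the plurality problem, since their clusters generally have unequal sizes. The active piles of Section~\ref{sec:upper} serve to equalize those sizes.

\end{document}
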